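\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sL}{{\mathsf L}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sI}{{\mathsf I}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sfS}{{\mathsf \Sigma}}
\newcommand{\CF}{{\mathsf C}}
\newcommand{\CCF}{{\mathsf C}^\sigma}
\newcommand{\sAtt}{{\mathsf{Att}}}
\newcommand{\sSet}{{\mathsf{Set}}}
\newcommand{\smin}{\smallsetminus}

\title{A Direct Proof of the Uniqueness of the Conley Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

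\begin{abstract}
The Conley form is a set-difference on a bounded, distributive lattice which turns pairs of attractors into Morse sets.
Kalies, Mischaikow, and Vandervorst used Priestley duality to show that three axioms determine it up to isomorphism.
Here their theorem is derived directly from the axioms.
A short calculation shows that every such form $\CF$ satisfies $\CF(a,b)\le\CF(c,d)$ if and only if $a\le b\vee c$ and $a\wedge d\le b$.
This condition does not involve $\CF$, and uniqueness follows without Booleanization, topology, or the axiom of choice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In Conley's description of global dynamics \cite{Conley}, the basic invariant sets are the Morse sets, each of which is the intersection of an attractor and a repeller.
Robbin and Salamon \cite{RS} brought lattice theory to this picture, and Kalies, Mischaikow, and Vandervorst \cite{KMV1,KMV2,KMV3} developed it into an algebraic theory based on the bounded, distributive lattice of attractors.
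In that theory the Morse set $A\cap A'^*$, where $A'^*$ is the repeller dual to $A'$, serves as the difference of the attractors $A$ and $A'$.
Such a difference is in general not an attractor, so it has to take its values outside the lattice.

To formalize this, \cite{KMV3} studies maps $\CF\colon\sL\times\sL\to\sI$, where $\sL$ is a bounded, distributive lattice and $\sI$ is a meet semilattice, subject to the following axioms for all $a,b,c,d\in\sL$:
\begin{description}
\item[Absorption] $\CF(a\vee b,a)=\CF(b,a)$ and $\CF(a,a\wedge b)=\CF(a,b)$;
\item[Distributivity] $\CF(a\wedge c,b\vee d)=\CF(a,b)\wedge\CF(c,d)$;
\item[Monotonicity] if $\CF(a,b)=\CF(0,1)$, then $a\le b$.
\end{description}
The main theorem of that paper says that the axioms have essentially one solution, cf.\ \cite[Theorem~1.1 and Corollary~4.5]{KMV3}.

\begin{theorem}[Kalies, Mischaikow, and Vandervorst]
\label{thm:main}
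Suppose that $\CF\colon\sL\times\sL\to\sI$ and $\CF'\colon\sL\times\sL\to\sI'$ both satisfy the three axioms.
Then $\CF'=g\circ\CF$ for a unique isomorphism of meet semilattices $g\colon\CF(\sL\times\sL)\to\CF'(\sL\times\sL)$.
\end{theorem}

A second formulation, \cite[Theorem~4.2]{KMV3}, identifies this solution with the \emph{canonical Conley form}, which is set-difference in the spectrum of $\sL$, cf.\ Theorem~\ref{thm:char} below.
We give a short proof of both formulations, for arbitrary, possibly infinite, $\sL$.

The only earlier proof known to us is the original one, to which recent work such as \cite{CV} still refers.
It passes through the Booleanization of $\sL$, realized as the algebra of clopen subsets of the Priestley space.
A reduction to nested pairs of clopen sets shows that $\CF$ factors through the canonical form \cite[Lemma~4.3]{KMV3}.
The factor is then shown to be injective by contradiction, using compactness to write a clopen set as a finite union of convex ones \cite[Lemma~4.4]{KMV3}.
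We replace both steps, and the duality on which they rest, by the equivalence
\begin{equation}
\label{eq:order}
\CF(a,b)\le\CF(c,d)\quad\Longleftrightarrow\quad a\le b\vee c\ \text{ and }\ a\wedge d\le b.
\end{equation}
Each direction is a substitution into the axioms.
The right-hand side refers to $\sL$ alone, so any two solutions identify the same pairs, and this is Theorem~\ref{thm:main}.

The two inequalities in \eqref{eq:order} are well known in the theory of distributive lattices.
For nested pairs they are Gr\"atzer and Schmidt's description of principal congruences \cite{GS}.
They are also an instance of the description of the Booleanization by an entailment relation, cf.\ \cite{CC} and \cite[Proposition~1.8]{CL}.
The closest precedent is due to Wehrung \cite[Lemma~3.5]{Wehrung}, who proves the implication from right to left for his \emph{difference operations}.
These satisfy absorption as well, but take values in a join semilattice and are additive along chains.
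The contribution of this note is the observation that both directions follow at once from the three axioms above.
None of the results just mentioned is used in the proof.

Section~\ref{sec:forms} fixes the terminology and records one consequence of absorption, and Section~\ref{sec:conley} contains the proofs.
The last two sections are not needed for the main theorem.
In Section~\ref{sec:examples} we apply \eqref{eq:order} to Morse sets and construct a Conley form without prime ideals.
In Section~\ref{sec:maps} we recover the behavior of Conley forms under lattice homomorphisms.

\section{Lattice forms}
\label{sec:forms}

Throughout, $\sL$ is a bounded, distributive lattice with least element $0$ and greatest element $1$.
A meet semilattice $\sI$ is ordered by declaring $p\le q$ when $p=p\wedge q$; it need not be bounded.
We write $\sSet(X)$ for the lattice of all subsets of a set $X$.
The following terms are taken from \cite{KMV3}.

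\begin{definition}
A map $\CF\colon\sL\times\sL\to\sI$ that satisfies absorption is a \emph{lattice form}.
It is called \emph{distributive}, or \emph{monotone}, if it satisfies the corresponding axiom of Section~\ref{sec:intro}.
\end{definition}

\begin{lemma}
\label{lem:zero}
If $\CF$ is a lattice form and $a\le b$, then $\CF(a,b)=\CF(0,1)$.
\end{lemma}

\begin{proof}
Since $a\wedge b=a=a\wedge 1$ and $1\vee a=1$, absorption gives
\[
\CF(a,b)=\CF(a,a)=\CF(a,1)=\CF(1,1).
\]
The same holds for the pair $0\le 1$.
\end{proof}

The remainder of this section is needed for Theorem~\ref{thm:char}, but not for Theorem~\ref{thm:main}.
Let $\sfS(\sL)$ be the set of prime ideals of $\sL$, without any topology.
The classical representation theorem of Birkhoff and Stone, cf.\ \cite[Chapter~10]{DP}, states that
\[
j\colon\sL\to\sSet(\sfS(\sL)),\qquad j(a)=\{I\in\sfS(\sL)\mid a\notin I\},
\]
is an injective homomorphism of bounded lattices.

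\begin{definition}
The \emph{canonical Conley form} is the map $\CCF(a,b):=j(a)\smin j(b)$.
Its range is denoted by $\sB^\updownarrow(\sL)$.
\end{definition}

\begin{proposition}
\label{prop:canonical}
The set $\sB^\updownarrow(\sL)$ is a meet semilattice under intersection, and $\CCF$ is a monotone, distributive lattice form.
\end{proposition}

\begin{proof}
Arbitrary sets satisfy
\begin{gather*}
(A\cup B)\smin A=B\smin A,\qquad A\smin(A\cap B)=A\smin B,\\
(A\cap C)\smin(B\cup D)=(A\smin B)\cap(C\smin D).
\end{gather*}
As $j$ is a homomorphism, these identities give absorption, distributivity, and closure of the range under intersection.
If $\CCF(a,b)=\CCF(0,1)=\varnothing$, then $j(a)=j(a\wedge b)$, and so $a\le b$ because $j$ is injective.
\end{proof}

\section{Uniqueness of the Conley form}
\label{sec:conley}

In this section we prove Theorem~\ref{thm:main} together with its second formulation.

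\begin{theorem}[{\cite[Theorem~4.2]{KMV3}}]
\label{thm:char}
A map $\CF\colon\sL\times\sL\to\sI$ is a monotone, distributive lattice form if and only if $\CF=\gamma\circ\CCF$ for an injective meet semilattice homomorphism $\gamma\colon\sB^\updownarrow(\sL)\to\sI$.
In that case $\gamma$ is given by $\gamma\bigl(j(a)\smin j(b)\bigr)=\CF(a,b)$.
\end{theorem}

Both theorems rest on the following lemma.

\begin{lemma}
\label{lem:order}
Let $\CF$ be a monotone, distributive lattice form.
Then $\CF(a,b)\le\CF(c,d)$ if and only if $a\le b\vee c$ and $a\wedge d\le b$.
\end{lemma}

\begin{proof}
By distributivity of $\CF$, the inequality $\CF(a,b)\le\CF(c,d)$ means that
\begin{equation}
\label{eq:meet}
\CF(a,b)=\CF(a\wedge c,\,b\vee d).
\end{equation}
Assume \eqref{eq:meet}.
Taking the meet of both sides with $\CF(1,c)$, and separately with $\CF(d,0)$, and then applying Lemma~\ref{lem:zero}, we obtain
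\begin{align*}
\CF(a,\,b\vee c)&=\CF(a\wedge c,\,b\vee d\vee c)=\CF(0,1),\\
\CF(a\wedge d,\,b)&=\CF(a\wedge c\wedge d,\,b\vee d)=\CF(0,1).
\end{align*}
Monotonicity gives $a\le b\vee c$ and $a\wedge d\le b$.

Conversely, these two inequalities say that $a=(b\vee c)\wedge a$ and $b=b\vee(a\wedge d)$.
Distributivity and absorption then give
\[
\CF(a,b)=\CF(b\vee c,\,b)\wedge\CF(a,\,a\wedge d)=\CF(c,b)\wedge\CF(a,d)=\CF(a\wedge c,\,b\vee d),
\]
which is \eqref{eq:meet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The criterion in Lemma~\ref{lem:order} is the same for $\CF$ and $\CF'$.
By antisymmetry, $\CF(a,b)=\CF(c,d)$ if and only if $\CF'(a,b)=\CF'(c,d)$.
Hence
\[
g\bigl(\CF(a,b)\bigr):=\CF'(a,b)
\]
is a well-defined bijection between the ranges, and it is the only possible choice of $g$.
By distributivity both ranges are closed under meets, and $g$ sends $\CF(a,b)\wedge\CF(c,d)=\CF(a\wedge c,b\vee d)$ to $\CF'(a\wedge c,b\vee d)=\CF'(a,b)\wedge\CF'(c,d)$.
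\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Proposition~\ref{prop:canonical}, $\CCF$ satisfies the three axioms.
If $\CF$ does too, then Theorem~\ref{thm:main}, applied to $\CCF$ and $\CF$, provides $\gamma$.
Conversely, $\gamma\circ\CCF$ inherits absorption from $\CCF$ for any map $\gamma$, distributivity if $\gamma$ preserves meets, and monotonicity if $\gamma$ is injective.
\end{proof}

In \cite[Definition~4.6]{KMV3} the maps $\gamma\circ\CCF$ of Theorem~\ref{thm:char} are called \emph{Conley forms}.
They are thus exactly the maps to which Theorem~\ref{thm:main} applies, and we use this name from now on.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only Lemmas~\ref{lem:zero} and~\ref{lem:order}.
The one outside fact needed for Theorem~\ref{thm:char} is that $j$ is an embedding.
No proof can avoid this fact, since the case $\gamma=\mathrm{id}$ of the theorem asserts that $\CCF$ is monotone, and hence that $j$ is injective.
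\end{remark}

\begin{remark}
The idea of taking the meet with a test element and then appealing to monotonicity comes from \cite[Lemma~4.4]{KMV3}, where the test element is a subset of the spectrum found by compactness.
The explicit tests $\CF(1,c)$ and $\CF(d,0)$ correspond to the two pieces of the complement $(C\smin D)^c=C^c\cup D$.
They are available for every form, which is why the argument needs no representation of $\sL$ by sets.
\end{remark}

\section{Examples of Conley forms}
\label{sec:examples}

Lemma~\ref{lem:order} gives information about the forms that occur in dynamics, and it also suggests how to build a form from $\sL$ alone.

\begin{example}
Let $\varphi$ be a dynamical system on a compact metric space.
Its attractors form the lattice $\sAtt(\varphi)$, with join $A\cup A'$ and meet $\omega(A\cap A')$.
By \cite[Example~6.8]{KMV3}, the map $(A,A')\mapsto A\cap A'^*$ is a Conley form with values in the invariant sets, ordered by inclusion.
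Lemma~\ref{lem:order} therefore expresses inclusion of Morse sets in terms of attractors only: for $A,B,C,D\in\sAtt(\varphi)$,
\[
A\cap B^*\subseteq C\cap D^*\quad\Longleftrightarrow\quad A\subseteq B\cup C\ \text{ and }\ \omega(A\cap D)\subseteq B.
\]
\end{example}

\begin{example}
Define $\sD\colon\sL\times\sL\to\sSet(\sL\times\sL)$ by
\[
\sD(a,b):=\{(x,y)\mid x\le y\vee a\ \text{ and }\ x\wedge b\le y\}.
\]
We check that $\sD$ is a Conley form.
The distributive laws of $\sL$, applied to $y\vee(a\wedge c)$ and $x\wedge(b\vee d)$, give $\sD(a\wedge c,b\vee d)=\sD(a,b)\cap\sD(c,d)$.
For absorption, the inclusions $\sD(b,a)\subseteq\sD(a\vee b,a)$ and $\sD(a,b)\subseteq\sD(a,a\wedge b)$ are immediate, and the reverse inclusions follow from
\begin{align*}
(x,y)\in\sD(a\vee b,a)&\ \Longrightarrow\ x=\bigl(x\wedge(y\vee b)\bigr)\vee(x\wedge a)\le y\vee b,\\
(x,y)\in\sD(a,a\wedge b)&\ \Longrightarrow\ x\wedge b=(x\wedge b\wedge y)\vee(x\wedge b\wedge a)\le y.
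\end{align*}
Finally, $(a,b)\in\sD(a,b)$, so $\sD(a,b)=\sD(0,1)$ implies $a\le b\vee 0=b$.
Thus the existence of a solution to the three axioms, like its uniqueness, requires no choice principle.
\end{example}

\section{Maps between Conley forms}
\label{sec:maps}

In \cite[Theorem~6.1 and Corollary~6.3]{KMV3}, the map induced by a lattice homomorphism is obtained from the functoriality of Booleanization.
It can also be read off from Lemma~\ref{lem:order}.

\begin{corollary}
Let $h\colon\sK\to\sL$ be a homomorphism of bounded, distributive lattices, and let $\CF_\sK$ and $\CF_\sL$ be Conley forms on $\sK$ and $\sL$.
Then
\[
\theta\bigl(\CF_\sK(a,b)\bigr):=\CF_\sL\bigl(h(a),h(b)\bigr)
\]
defines a meet semilattice homomorphism between their ranges.
It sends $\CF_\sK(0,1)$ to $\CF_\sL(0,1)$ and $\CF_\sK(1,0)$ to $\CF_\sL(1,0)$.
\end{corollary}

\begin{proof}
The inequalities $a\le b\vee c$ and $a\wedge d\le b$ are preserved by $h$, so $\theta$ is well defined by Lemma~\ref{lem:order}.
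It preserves meets because both forms are distributive and $h$ preserves $\wedge$ and $\vee$.
The last claim follows from $h(0)=0$ and $h(1)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV}
S.~Castelo-Mourelle and R.~Vandervorst,
\emph{Lattice-ordered spectral systems for Morse representations},
arXiv:2611.24966, 2026.

\bibitem{CC}
J.~Cederquist and T.~Coquand,
\emph{Entailment relations and distributive lattices},
in Logic Colloquium '98, Lecture Notes in Logic 13, 2000, 127--139.

\bibitem{Conley}
C.~Conley,
\emph{Isolated Invariant Sets and the Morse Index},
CBMS Regional Conference Series in Mathematics 38, American Mathematical Society, 1978.

\bibitem{CL}
T.~Coquand and H.~Lombardi,
\emph{Hidden constructions in abstract algebra. Krull dimension of distributive lattices and commutative rings},
arXiv:1801.00097.

\bibitem{DP}
B.~A.~Davey and H.~A.~Priestley,
\emph{Introduction to Lattices and Order},
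2nd edition, Cambridge University Press, 2002.

\bibitem{GS}
G.~Gr\"atzer and E.~T.~Schmidt,
\emph{Ideals and congruence relations in lattices},
Acta Math. Acad. Sci. Hungar. \textbf{9} (1958), 137--175.

\bibitem{KMV1}
W.~D.~Kalies, K.~Mischaikow, and R.~C.~A.~M.~Vandervorst,
\emph{Lattice structures for attractors I},
J. Comput. Dyn. \textbf{1} (2014), 307--338.

\bibitem{KMV2}
W.~D.~Kalies, K.~Mischaikow, and R.~C.~A.~M.~Vandervorst,
\emph{Lattice structures for attractors II},
Found. Comput. Math. \textbf{16} (2016), 1151--1191.

\bibitem{KMV3}
W.~D.~Kalies, K.~Mischaikow, and R.~C.~A.~M.~Vandervorst,
\emph{Lattice structures for attractors III},
arXiv:1911.09382, 2019. Statement numbers refer to the arXiv version.

\bibitem{RS}
J.~W.~Robbin and D.~A.~Salamon,
\emph{Lyapunov maps, simplicial complexes and the Stone functor},
Ergodic Theory Dynam. Systems \textbf{12} (1992), 153--183.

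\bibitem{Wehrung}
F.~Wehrung,
\emph{Spectral spaces of countable Abelian lattice-ordered groups},
arXiv:1701.03494, 2017.

\end{thebibliography}

\end{document}
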